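\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Conj}{\mathsf{C}}

\begin{document}

\title{M\"unchhausen provability without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"unchhausen provability reads the modality $[\alpha]$ of the transfinite provability logic $\glp_\Lambda$ as provability from true consistency statements of lower level. Joosten proved that $\glp_\Lambda$ is sound and complete for this reading in sound extensions of $\mathrm{RCA}_0$ that have enough ordinary and transfinite induction for the provability predicate.

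We show that completeness needs neither this induction nor the soundness of the theory. Over any extension of elementary arithmetic that proves the defining recursion, $\glp_\Lambda$ is the logic of M\"unchhausen provability if and only if no iterated inconsistency statement $[\alpha]\cdots[\alpha]\bot$ is provable. The same proof gives Japaridze's theorem for elementary arithmetic.

For the variant with a single oracle sentence the same holds once the theory proves closure under conjunction, and one instance of transfinite induction suffices for that. This proviso cannot be removed. Without it, soundness holds for $\Lambda\leq\omega$ but can fail for $\Lambda=\omega+1$, and for a suitable well-order $\Lambda$ it fails even over full second order arithmetic.
\end{abstract}

\section{Introduction}

Solovay \cite{Solovay} identified the modal logic of formal provability, and Japaridze \cite{Japaridze} did the same for an increasing sequence of provability predicates. Japaridze's logic is $\glp_\omega$. Ignatiev \cite{Ignatiev} generalised his theorem and Beklemishev \cite{BekSimple} simplified its proof. These results concern extensions of Peano arithmetic, and they include the \emph{truth interpretation}, where $[n]$ means provability from true $\Pi_n$ sentences. The logics $\glp_\Lambda$ of \cite{BekVeblen} have a modality for each ordinal below $\Lambda$. Fern\'andez-Duque and Joosten \cite{FJ} interpreted them by nested $\omega$-rules. They also proved a general completeness theorem, for sound theories that have $\Sigma_1$ induction relative to the proof predicate.

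In \cite{Munch}, Joosten proposed to let $[\alpha]\varphi$ say that $\varphi$ follows in a theory $T$ from true \emph{oracles} $\la\beta\ra\psi$ with $\beta<\alpha$. If a proof may use only one oracle, this is \emph{one-M\"unchhausen provability}. If it may use finitely many, it is \emph{M\"unchhausen provability}. The main theorem of \cite{Munch} is that $\glp_\Lambda$ is sound and complete for one-M\"unchhausen provability. Soundness is proved from transfinite induction for formulas that are $\Pi_2$ in the predicate. Completeness is derived from \cite{FJ}, and assumes in addition that $T$ is sound, extends $\mathrm{RCA}_0$ and has induction for formulas that are $\Sigma_1$ in the predicate. For M\"unchhausen provability Joosten proves soundness without induction, and remarks that the completeness proof can be adapted.

Such hypotheses are unwelcome, because applications to ordinal analysis call for a weak base theory. One would like the recursion alone to give soundness and completeness over elementary arithmetic $\ea$. Completeness clearly requires $T$ to have \emph{infinite height}, which means that it proves no sentence $[\alpha]\cdots[\alpha]\bot$. We show that for M\"unchhausen provability nothing more is required, and even that a single arithmetical realisation refutes all non-theorems (Theorem~\ref{thm:complete} and Corollary~\ref{cor:main}). For one-M\"unchhausen provability we obtain the same result whenever $T$ proves that the predicate is closed under conjunction. We also show that the recursion does not imply this closure: the hoped-for soundness theorem for a single oracle is false (Theorems~\ref{thm:omega} and~\ref{thm:any}).

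The completeness proof applies to the truth interpretation too. Thus Japaridze's theorem holds for $\ea$ and for each $\mathrm{I}\Sigma_n$. The earlier proofs that we know of need induction for the Solovay functions, which these theories lack. For extensions of $\pa$, the sufficiency of infinite height is stated in \cite[Theorem 7.4]{BG}.

The difficulty is the following. Solovay's construction asks which of several sentences is proved first. When proofs use oracles and induction is missing, a provable sentence need not have a least proof. We therefore compare proofs only at certain checkpoints, where the next checkpoint is placed once all candidates at the previous one have been refuted. This resembles the use of expansionary stages in priority arguments. We show that the winner of such a comparison is always decided \emph{under} $[\alpha]$, whether or not it can be computed outside. The remainder of the proof follows Beklemishev \cite{BekSimple}, with Solovay functions replaced by witness comparisons in the manner of de Jongh, Jumelet and Montagna \cite{dJJM}.

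\paragraph{Plan of the paper}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:theories} introduces the recursions and a class of \emph{regular} predicates to which all positive results apply. Sections~\ref{sec:sound} and~\ref{sec:complete} treat soundness and completeness. Section~\ref{sec:fail} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic}

A \emph{theory} is given by an elementary set of axioms and contains $\ea$, verifiably in $\ea$. Its language may have further symbols and sorts. No induction is assumed beyond that of $\ea$, which is for bounded formulas of the arithmetical language. A theory is \emph{sound} if it has a model whose numbers are the standard ones.

We write $\Box$ for the usual provability predicate of the theory $T$ at hand, and we identify syntactic objects with their codes. Inside $T$, the letters $\varphi,\psi,\chi,\theta$ range over sentences. A variable that occurs free under a provability predicate stands for its numeral.

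Three standard facts about $\ea$ are used without comment; see \cite{BekSurvey} for background. The first is provable $\Sigma_1$ completeness. The second is that, under $\Box$, a quantifier bounded by a numeral is equivalent to a finite conjunction or disjunction. The third is that a bounded family of $T$-proofs, given by an elementary function of the index and the parameters, can be merged into one proof. Every family of proofs that we merge is of this kind.

Throughout, $\Lambda$ is an elementary order $\prec$ which, provably in $\ea$, is linear and has a least element $0$.\footnote{If $T\supseteq\mathrm{I}\Sigma_1$, Sections~\ref{sec:theories}--\ref{sec:complete} work equally for orders that are $\Delta_1$ and linear provably in $T$. Read ``provably recursive in $T$'' for ``elementary''.} It need not be well-founded. The letters $\alpha,\beta,\gamma,\delta$ range over its elements, which we call \emph{levels}. Finite ordinals, $\omega$ and $\omega+1$ carry their usual presentations.

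\subsection{Transfinite provability logic}

The logic $\glp_\Lambda$ has a modality $[\alpha]$ for each level, and $\la\alpha\ra$ abbreviates $\neg[\alpha]\neg$. Its rules are modus ponens and necessitation. Its axioms are the tautologies and, for all $\alpha$ and all $\beta\prec\alpha$,
\begin{gather*}
[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi),\qquad
[\alpha]([\alpha]\varphi\to\varphi)\to[\alpha]\varphi,\\
[\alpha]\varphi\to[\alpha][\alpha]\varphi,\qquad
[\beta]\varphi\to[\alpha]\varphi,\qquad
\la\beta\ra\varphi\to[\alpha]\la\beta\ra\varphi.
\end{gather*}

For a relation $R$ we put $R(x)=\{y: xRy\}$. A \emph{$\mathsf J$-model} is a finite Kripke model whose relations $R_k$ are transitive and irreflexive and satisfy, for $k<j$:
\begin{enumerate}
\item[(J1)] if $xR_jy$, then $R_k(x)=R_k(y)$;
\item[(J2)] if $xR_kyR_jz$, then $xR_kz$.
\end{enumerate}
Beklemishev \cite{BekKripke,BekSimple} defined a sublogic $\mathsf J$ of $\glp_\omega$ with the following property. A formula that is unprovable in $\mathsf J$ fails at the root of some $\mathsf J$-model in which $R_k$ is empty unless $[k]$ occurs in the formula. Here a \emph{root} is a world of which every other world is an $R_k$-successor for some $k$. We need the following consequence, also from \cite{BekSimple}.

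\begin{lemma}\label{lem:J}
Let $\glp_\Lambda\nvdash\varphi$, where the levels in $\varphi$ are among $\alpha_0\prec\dots\prec\alpha_m$, and write $[k]$ for $[\alpha_k]$. Then $\varphi$ fails at a world of a $\mathsf J$-model $(W,R_0,\dots,R_m)$ in which all worlds satisfy $[k]\psi\to[j]\psi$, whenever $[k]\psi$ is a subformula of $\varphi$ and $k<j\leq m$.
\end{lemma}

\begin{proof}
The renamed formula $\varphi$ is unprovable in $\glp_\omega$, since a derivation remains valid when formulas $[j]\psi$ with $j>m$ are replaced by $\top$. The conjunction $\mu$ of the stated implications is provable in $\glp_\omega$. Hence $\mathsf J$ does not prove $\mu\wedge\bigwedge_{k\leq m}[k]\mu\to\varphi$. Take a rooted countermodel to this formula.
\end{proof}

\section{Theories for M\"unchhausen provability}\label{sec:theories}

\subsection{Oracles and recursions}

Let $[\alpha]\varphi$ be a formula of $T$ with the two free variables $\alpha$ and $\varphi$. An \emph{oracle of level $\beta$} is a sentence $\la\beta\ra\psi$. It is convenient to count $\top$ as an oracle too, with a level below all elements of $\Lambda$. Truth of oracles is expressed by a single formula $\Tr(o)$, which reads $\beta$ and $\psi$ off $o$ and asserts $\la\beta\ra\psi$. Provably in $\ea$ we have $\Box(\Tr(o)\leftrightarrow o)$ for all oracles $o$.

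Let $\Prf_\alpha(p,\varphi)$ say that $p$ is a $T$-proof of $o\to\varphi$ for some true oracle $o$ of level $\prec\alpha$. If $p$ is a $T$-proof of $o\to\varphi$ for an oracle $o$ of level $\prec\alpha$, true or not, then $\Box(\Prf_\alpha(p,\varphi)\leftrightarrow o)$. For all other $p$ we have $\Box\neg\Prf_\alpha(p,\varphi)$. So in either case
\begin{equation}\label{eq:small}
\Box\big(\Prf_\alpha(p,\varphi)\to\varphi\big).
\end{equation}

\begin{definition}[\cite{Munch}]
The formula $[\alpha]\varphi$ is a \emph{one-M\"unchhausen predicate} over $T$ if $T$ proves
\begin{equation}\label{eq:rec}
\forall\alpha\,\forall\varphi\ \big([\alpha]\varphi\leftrightarrow\exists p\,\Prf_\alpha(p,\varphi)\big).
\end{equation}
It is a \emph{M\"unchhausen predicate} over $T$ if $T$ proves that, for all $\alpha$ and $\varphi$, $[\alpha]\varphi$ holds just in case $\Box(o_1\wedge\dots\wedge o_r\to\varphi)$ for some finite list of true oracles of levels $\prec\alpha$.
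\end{definition}

The oracle $\top$ accounts for the separate disjunct $\Box\varphi$ in the formulation of \cite{Munch}.

A \emph{realisation} $*$ maps propositional variables to sentences of $T$. It is extended to all modal formulas by commuting with the connectives and reading $[\alpha]$ as the given predicate. We say that $\glp_\Lambda$ is \emph{sound} if $T$ proves all realisations of its theorems. It is \emph{complete} if each non-theorem has a realisation that $T$ does not prove.

The theory $T$ has \emph{infinite height} if $T\nvdash[\alpha]^N\bot$ for all levels $\alpha$ and all $N$, where $[\alpha]^N$ is the $N$-fold iterate. Under either recursion, $[\alpha]\varphi$ implies $\varphi$ in every model of $T$ with standard numbers. Hence sound theories have infinite height.

\subsection{Regular predicates}

Closure under conjunction at level $\alpha$ is the formula
\[
\Conj(\alpha):=\forall\varphi\,\forall\psi\ \big([\alpha]\varphi\wedge[\alpha]\psi\to[\alpha](\varphi\wedge\psi)\big).
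\]

\begin{definition}
A predicate $[\alpha]\varphi$ is \emph{regular} over $T$ if $T$ proves the universal closures of the following formulas.
\begin{enumerate}
\item[(L1)] $\Box\varphi\to[\alpha]\varphi$ and $[\alpha]\varphi\wedge\Box(\varphi\to\psi)\to[\alpha]\psi$;
\item[(L2)] $[\alpha]\varphi\to[\alpha][\alpha]\varphi$;
\item[(L3)] $\beta\prec\alpha\wedge[\beta]\varphi\to[\alpha]\varphi$;
\item[(L4)] $\beta\prec\alpha\wedge\la\beta\ra\varphi\to[\alpha]\la\beta\ra\varphi$;
\item[(L5)] $\Conj(\alpha)$;
\item[(L6)] $\la\alpha\ra\top\wedge[\alpha]\varphi\to\exists p\,\Prf_\alpha(p,\varphi)$.
\end{enumerate}
\end{definition}

We mostly use (L1) silently. Note that $\Conj(\alpha)$ and $\la\alpha\ra\top$ together give $[\alpha]\varphi\to\la\alpha\ra\varphi$.

\begin{lemma}\label{lem:free}
Every one-M\"unchhausen predicate satisfies \textup{(L1)--(L4)} and \textup{(L6)}.
\end{lemma}

\begin{proof}
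Only (L2) is not immediate from \eqref{eq:rec}. If $\Prf_\alpha(p,\varphi)$ holds with the oracle $o$, then $\Box(o\to\Prf_\alpha(p,\varphi))$. Since \eqref{eq:rec} is a theorem of $T$, we get $\Box(o\to[\alpha]\varphi)$. Thus $o$ also witnesses $[\alpha][\alpha]\varphi$.
\end{proof}

Call a sentence \emph{$\gamma$-positive} if it is built by $\wedge$ and $\vee$ from oracles of level $\preceq\gamma$ and negations of oracles of level $\prec\gamma$. The empty disjunction is allowed. Such sentences behave like oracles of level $\gamma$, however long they are.

\begin{lemma}\label{lem:pos}
Assume \textup{(L1)--(L4)}. Then $T$ proves the following. If $Y$ is $\gamma$-positive and $\Box\Conj(\gamma)$, then $\Box(\la\gamma\ra Y\to Y)$, and for each $\alpha\succ\gamma$ we have $[\alpha]Y$ or $[\gamma]\neg Y$. If $Y$ is a single oracle, then $\Box\Conj(\gamma)$ is not needed.
\end{lemma}

\begin{proof}
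We construct a $T$-proof of $\neg Y\to[\gamma]\neg Y$ by recursion on $Y$. For an oracle use (L2) and (L3), and for a negated oracle use (L4). For a conjunction use (L1), and for a disjunction use $\Conj(\gamma)$. Each step adds instances of finitely many fixed theorems of $T$, or of $\Conj(\gamma)$. So the proof has an elementary bound and the recursion can be carried out in $\ea$.

For the second claim, suppose that $[\gamma]\neg Y$ fails. Then $[\alpha]\la\gamma\ra Y$ by (L4), and $[\alpha]Y$ follows from the first claim.
\end{proof}

\begin{proposition}\label{prop:regular}
The following predicates are regular.
\begin{enumerate}
\item Every M\"unchhausen predicate.
\item For finite $\Lambda$, the truth interpretation, in which $[n]\varphi$ says that $\varphi$ follows in $T$ from a true $\Pi_n$ sentence.
\end{enumerate}
\end{proposition}

\begin{proof}
For Item 1, (L1)--(L4) are proved as in Lemma~\ref{lem:free}, and (L5) follows by concatenating lists, as in \cite[Section 8]{Munch}. For (L6), assume $\la\alpha\ra\top$ and let $Y$ be the conjunction of a list witnessing $[\alpha]\varphi$. If the list contains no oracle other than $\top$ we are done. Otherwise let $\gamma$ be the largest level in it. From $[\alpha]Y$ we get $\la\alpha\ra Y$, so the oracle $\la\gamma\ra Y$ is true. By Lemma~\ref{lem:pos} it provably implies $Y$, and hence $\varphi$.

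For Item 2, (L1)--(L5) and the provable $\Sigma_{n+1}$ completeness of $[n]$ are well known to hold in $\ea$ \cite{BekSurvey}. (L6) is trivial for $n=0$. Assume $\la n+1\ra\top$, and let $\pi$ be a true $\Pi_{n+1}$ sentence with $\Box(\pi\to\varphi)$. From $[n+1]\pi$ we get $\la n+1\ra\pi$, so the oracle $\la n\ra\pi$ is true. By $\Sigma_{n+1}$ completeness, $\Box(\la n\ra\pi\to\pi)$.
\end{proof}

\section{Arithmetical soundness}\label{sec:sound}

\begin{proposition}\label{prop:sound}
For a regular predicate, $T$ proves the axioms of $\glp_\Lambda$ with levels and sentences quantified internally. In particular, $\glp_\Lambda$ is sound.
\end{proposition}

\begin{proof}
Necessitation follows from (L1), and distribution from (L1) and (L5). Only L\"ob's axiom $\chi:=[\alpha]([\alpha]\varphi\to\varphi)\to[\alpha]\varphi$ remains, and we argue as in \cite{FJ}. Assume $\Box\chi$ and $[\alpha]([\alpha]\varphi\to\varphi)$. By (L1), (L2) and distribution we get $[\alpha][\alpha]\varphi$, and then $[\alpha]\varphi$. So $T$ proves $\Box\chi\to\chi$ for all $\alpha$ and $\varphi$, and L\"ob's theorem for $\Box$ gives $\chi$.
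\end{proof}

For a single oracle everything thus depends on $\Conj$. As in \cite{Munch}, we merge two oracles by the Friedman--Goldfarb--Harrington argument, in a version without the least number principle (see \cite{Visser,Jumps}). The same sentence has to work inside and outside $\Box$, so we give it explicitly.

\begin{lemma}\label{lem:step}
For a one-M\"unchhausen predicate,
\[
T\vdash\forall\alpha\ \Big(\forall\beta{\prec}\alpha\,\big(\Conj(\beta)\wedge\Box\Conj(\beta)\big)\to\Conj(\alpha)\Big).
\]
\end{lemma}

\begin{proof}
Reason in $T$ under the antecedent. Given true oracles $o_1,o_2$ of levels $\prec\alpha$, we must find one that provably implies both. We may assume that neither is $\top$. Let $\gamma$ be the larger of their levels. If, say, $o_1$ has a smaller level, replace it by $\la\gamma\ra o_1$. This oracle is true by (L4), $\Conj(\gamma)$ and $\la\gamma\ra\top$, and it provably implies $o_1$ by Lemma~\ref{lem:pos}. So we may write $o_i=\neg[\gamma]A_i$.

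The fixpoint lemma with parameters gives a sentence $\rho$, depending elementarily on $\gamma,A_1,A_2$, such that provably
\[
\rho\leftrightarrow\exists p\,\Big(\big(\Prf_\gamma(p,A_1)\vee\Prf_\gamma(p,A_2)\big)\wedge\forall q{<}p\ \neg\Prf_\gamma(q,\rho)\Big).
\]
We claim that $\la\gamma\ra\neg\rho$ is the required oracle.

Suppose that $\Prf_\gamma(p,A_i)$ holds with the oracle $o$. Then $\Box(o\to\Prf_\gamma(p,A_i))$. By \eqref{eq:small} we also have $\Box(\exists q{<}p\,\Prf_\gamma(q,\rho)\to\rho)$. With the fixpoint equation these give $\Box(o\to\rho)$. This argument proves $[\gamma]A_i\to[\gamma]\rho$ in $T$, for all values of the parameters and from no assumptions. Therefore $\Box(\la\gamma\ra\neg\rho\to o_1\wedge o_2)$.

It remains to refute $[\gamma]\rho$. Suppose that $\Prf_\gamma(q,\rho)$ holds with the oracle $o$. Then $\Box(o\to\rho\wedge\Prf_\gamma(q,\rho))$, and so $o$ provably implies that some $p\leq q$ satisfies $\Prf_\gamma(p,A_1)\vee\Prf_\gamma(p,A_2)$. Let $Z_i$ be the disjunction of all oracles $o'$ of level $\prec\gamma$ such that $o'\to A_i$ has a $T$-proof $\leq q$. We have shown $[\gamma](Z_1\vee Z_2)$.

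Since $\Box(Z_i\to A_i)$ and $o_i$ is true, $[\gamma]Z_i$ fails. If $\gamma=0$, this means that $Z_i$ is empty. Otherwise $Z_i$ is $\delta$-positive for some $\delta\prec\gamma$, and Lemma~\ref{lem:pos} gives $[\delta]\neg Z_i$. In both cases $[\gamma]\neg Z_i$. Now $\Conj(\gamma)$ yields $[\gamma]\bot$, which contradicts the truth of $o_1$.
\end{proof}

\begin{theorem}\label{thm:sound}
For a one-M\"unchhausen predicate over $T$, the following are equivalent.
\begin{enumerate}
\item $T$ proves transfinite induction along $\Lambda$ for the formula $\Conj(\alpha)$.
\item $T\vdash\forall\alpha\,\Conj(\alpha)$.
\item The predicate is regular.
\item $T$ proves the axioms of $\glp_\Lambda$ with levels and sentences quantified internally.
\end{enumerate}
They all hold when $\Lambda$ is finite. Hence $\glp_\Lambda$ is always sound when $\Lambda\leq\omega$.
\end{theorem}

\begin{proof}
Assume Item 1. By Lemma~\ref{lem:step}, $T$ proves $\Box\forall\alpha\,\Conj(\alpha)\to\forall\alpha\,\Conj(\alpha)$, and L\"ob's theorem gives Item 2. (This is the transfinite reflexive induction of \cite{Munch}.) Item 3 then follows by Lemma~\ref{lem:free}, and Item 4 by Proposition~\ref{prop:sound}. Item 4 gives Item 2 by distribution, and Item 2 trivially gives Item 1.

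Induction along a finite order is a case distinction. For $\Lambda=\omega$, restrict the predicate to an initial segment that contains the levels of a given derivation.
\end{proof}

Note that $\Conj(\alpha)$ is $\Pi_1$ in the predicate, so Item 1 is a single instance of the induction scheme assumed in \cite{Munch}.

\section{Completeness of M\"unchhausen provability}\label{sec:complete}

Until Corollary~\ref{cor:main}, $[\alpha]\varphi$ is a regular predicate over $T$.

\subsection{Comparing proofs without induction}

Fix a level $\alpha$ and a list of sentences $\varphi_1,\dots,\varphi_n$, where $n\geq1$ is a standard number. The formulas $E$ and $F$ below contain $\alpha$ and the code of this list as parameters, and do not otherwise depend on them. One may read $E(s,i)$ as ``by stage $s$, the sentence $\varphi_i$ has won''.

\begin{lemma}\label{lem:race}
There is a formula $E(s,i)$ such that $T$ proves, for all $s,s'$ and $1\leq i,j\leq n$:
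\begin{enumerate}
\item[\textup{(E1)}] $E(s,i)\wedge E(s',j)\to i=j$;
\item[\textup{(E2)}] $\Box(E(s,i)\to\varphi_i)$;
\item[\textup{(E3)}] $\la\alpha\ra\top\wedge\bigvee_i[\alpha]\varphi_i\to\exists t\,\bigvee_i[\alpha]E(t,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha=0$, let $E(s,i)$ say that the least $T$-proof of any member of the list is $\leq s$, and that $i$ is the least index of the sentence it proves. This works because (L6) gives $\la0\ra\top\wedge[0]\varphi\to\Box\varphi$. From now on let $\alpha\succ0$.

\medskip\noindent\textbf{The construction.}
Let $O_s$ be the set of oracles with code $\leq s$ and level $\prec\alpha$. Let $\gamma_s\prec\alpha$ be the largest among $0$ and the levels of these oracles. The \emph{low} oracles form the set
\[
L_s=\{o\in O_s: o\text{ has level}\prec\gamma_s\}.
\]
Both $O_s$ and $L_s$ increase with $s$. Let $\Psi_{i,s}$ be the disjunction of those $o\in O_s$ for which $o\to\varphi_i$ has a $T$-proof $\leq s$, and put $\Psi_s=\bigvee_i\Psi_{i,s}$.

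An \emph{$s$-guess} is a function $c:O_s\to\{0,1\}$. It determines a literal for each $o\in O_s$, namely $o$ if $c(o)=1$ and $\neg o$ otherwise. Let $D(c)$ be the conjunction of all these literals. For $u\leq s$, let $D_u(c)$ be the conjunction of the literals for $o\in L_u$.

The \emph{checkpoints} of $c$ are defined as follows. The first is $0$. The one after $a$, if there is one, is the least $t$ with $a<t\leq s$ such that
\[
\text{for some }u\leq t,\text{ the sentence }D_u(c)\to\neg\Psi_a\text{ has a $T$-proof}\leq t.
\]
Write $a(c)$ for the last checkpoint of $c$. Observe that the checkpoints up to $t$ depend only on the restriction of $c$ to $L_t$.

Suppose that for some checkpoint $a$, the guess $c$ assigns $1$ to an oracle occurring in $\Psi_a$. Take the first such $a$. The \emph{verdict} of $c$ is then the least $i$ such that $c$ assigns $1$ to an oracle occurring in $\Psi_{i,a}$. If there is no such checkpoint, $c$ has no verdict.

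All notions so far are elementary. Finally, call $c$ \emph{correct} if $c(o)=1\leftrightarrow\Tr(o)$ for all $o\in O_s$, and let $E(s,i)$ say that some correct $s$-guess has verdict $i$.

\medskip\noindent\textbf{Proof of (E1).}
Of two correct guesses, one extends the other, and extending a guess preserves its verdict.

\medskip\noindent\textbf{Proof of (E2).}
We reason in $T$. Outside $\Box$ there may be no correct $s$-guess. Under $\Box$ there is one, since the disjunction of all $D(c)$ is a tautology. With $c$ ranging over the $s$-guesses, put
\[
Y_{i,s}=\bigvee_c\big(D_s(c)\wedge\Psi_{i,a(c)}\big),\qquad Y_s=\bigvee_iY_{i,s}.
\]
These sentences are $\gamma_s$-positive, because only low oracles are negated in them. We claim that
\begin{equation}\label{eq:verdict}
\Box\Big(E(s,i)\leftrightarrow Y_{i,s}\wedge\bigwedge_{j<i}\neg Y_{j,s}\Big).
\end{equation}

It suffices to derive the equivalence in $T$ from each $D(c)$. Suppose first that $c$ assigns $1$ to an oracle in $\Psi_a$ for a checkpoint $a$ other than the last. Then $D(c)$ is refutable, since it implies both $\Psi_a$ and a sentence $D_u(c)$ that provably implies $\neg\Psi_a$.

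In the remaining case the verdict of $c$ is the least $i$, if any, such that $c$ assigns $1$ to an oracle in $\Psi_{i,a(c)}$. Now $D(c)$ proves that $c$ is the unique correct $s$-guess, and it decides each $\Psi_{j,a(c)}$ according to $c$. It also proves $Y_{j,s}\leftrightarrow\Psi_{j,a(c)}$. Indeed, it refutes $D_s(c')$ if $c'$ differs from $c$ on $L_s$, and all other guesses $c'$ have $a(c')=a(c)$. This proves \eqref{eq:verdict}.

Since $\Box(\Psi_{i,a}\to\varphi_i)$ for all $a\leq s$, (E2) follows.

\medskip\noindent\textbf{Proof of (E3).}
Assume $\la\alpha\ra\top$ and $\bigvee_i[\alpha]\varphi_i$. By (L6) there is an $s$ such that a true oracle occurs in $\Psi_s$. Hence $[\alpha]\Psi_s$ by (L4).

We first show that $[\alpha]Y_t$ for some $t$. By Lemma~\ref{lem:pos}, either $t=s$ will do or else $[\gamma_s]\neg Y_s$. Consider the latter case. We have $\la\gamma_s\ra\top$ by (L3), so (L6) gives a true oracle $o$ of level $\prec\gamma_s$ with $\Box(o\to\neg Y_s)$. Choose $u\geq s$ with $o\in O_u$. Then $o\in L_u$.

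Let $c$ be any $u$-guess with $c(o)=1$, and let $a$ be its last checkpoint $\leq s$. The sentence $D_u(c)$ has $o$ and all conjuncts of $D_s(c)$ among its conjuncts, and $D_s(c)\wedge\Psi_a$ implies $Y_s$. Therefore $T$ proves $D_u(c)\to\neg\Psi_a$. These proofs are obtained elementarily from $c$ and the fixed proof of $o\to\neg Y_s$, so some $t>u$ bounds them all.

It follows that every $t$-guess $c$ with $c(o)=1$ has a checkpoint beyond $s$. For such $c$ we have $a(c)>s$, so $\Psi_s$ implies $\Psi_{a(c)}$, and $D(c)\wedge\Psi_s$ implies $Y_t$. The other $t$-guesses are excluded by $o$. Thus $\Box(o\wedge\Psi_s\to Y_t)$. As $[\alpha]o$ and $[\alpha]\Psi_s$, we obtain $[\alpha]Y_t$.

Fix such a $t$. By Lemma~\ref{lem:pos} and (L3), for each $j$ we have $[\alpha]Y_{j,t}$ or $[\alpha]\neg Y_{j,t}$. The second alternative cannot hold for all $j$, because $n$ is standard, $[\alpha]Y_t$ and $\la\alpha\ra\top$. Let $i$ be the least index for which it fails. Then (L5) and \eqref{eq:verdict} give $[\alpha]E(t,i)$.
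\end{proof}

We can now produce sentences that behave like ``$\varphi_i$ is the first to be proved at level $\alpha$''.

\begin{lemma}\label{lem:first}
There is a formula $F(i)$ such that $T$ proves:
\begin{enumerate}
\item[\textup{(F1)}] at most one of $F(1),\dots,F(n)$ holds;
\item[\textup{(F2)}] $F(i)\to[\alpha]\varphi_i$;
\item[\textup{(F3)}] $\bigvee_i[\alpha]\varphi_i\to\bigvee_iF(i)$;
\item[\textup{(F4)}] $F(i)\to[\alpha]F(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i>1$ let $G(i)$ be $\exists s\,E(s,i)$, and let $G(1)$ say that none of these holds. By (E1), exactly one $G(i)$ holds, and $E(s,i)\to G(i)$ for every $i$. Put
\[
F(i):=\exists s\,[\alpha]E(s,i)\ \wedge\ \big(\la\alpha\ra\top\vee G(i)\big).
\]
If $[\alpha]\bot$, then $F(i)$ is equivalent to $G(i)$, which gives (F1) and (F3). If $\la\alpha\ra\top$, these two follow from (E1) with (L5), and from (E3), respectively. (F2) follows from (E2).

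For (F4), assume $[\alpha]E(s,i)$. Then $[\alpha]G(i)$, and $[\alpha][\alpha]E(s,i)$ by (L2). Hence $[\alpha]F(i)$ by (L5).
\end{proof}

\subsection{Arithmetical completeness}

\begin{proposition}\label{prop:solovay}
Let $\varphi$, the levels $\alpha_0\prec\dots\prec\alpha_m$ and the model $W$ be as in Lemma~\ref{lem:J}. There is a realisation $*$ such that $T\vdash\varphi^*$ implies $T\vdash[\alpha_m]^{|W|}\bot$.
\end{proposition}

\begin{proof}
We keep writing $[k]$ for $[\alpha_k]$. Add a new world $e$, with $eR_0x$ for all $x\in W$ and no other new relations.

We define sentences $S_x$, for $x\in W\cup\{e\}$, by a simultaneous fixpoint. Whenever $R_k(w)$ is non-empty, apply Lemma~\ref{lem:first} to the level $\alpha_k$ and the list of sentences $\neg S_v$ with $v\in R_k(w)$. Call the resulting sentences $F^k_{w,v}$.

Consider the following walk. It starts at $e$ and has phases $0,\dots,m$. In phase $k$ it moves from the current world $w$ to $v$ if $F^k_{w,v}$ holds, and repeats this until there is no such $v$. The next phase then begins. Let $S_x$ say that the walk ends at $x$. There are only finitely many possible walks, so this is a Boolean combination of the sentences $F^k_{w,v}$. By (F1), $T$ proves that exactly one $S_x$ holds.

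Write $R_{\geq k}(z)=\bigcup_{j\geq k}R_j(z)$. We claim that $T$ proves
\begin{align}
S_x&\to\la k\ra S_y&&\text{for }y\in R_k(x),\label{eq:dia}\\
S_x&\to\bigvee_{z}\ [k]\bigvee_{y\in R_{\geq k}(z)}S_y&&\text{for }x\in W.\label{eq:box}
\end{align}
In \eqref{eq:box}, $z$ ranges over the worlds of $W$ with $R_k(z)=R_k(x)$, and only over $z=x$ when $k=m$.

Reason in $T$. Assume $S_x$, and let $z$ be the position at the end of phase $k$. By (J1) we have $R_k(z)=R_k(x)$. No $F^k_{z,v}$ holds, so (F3) gives \eqref{eq:dia}.

For \eqref{eq:box}, consider the walk up to the end of phase $k$. For each of its moves, from $w$ to $v$ in a phase $j\leq k$, we have $[k]F^j_{w,v}$ by (F4) and (L3). If a phase $j<k$ ends at $w$ and $v\in R_j(w)$, then $\la j\ra S_v$ by (F3). This gives $[k]\la j\ra S_v$ by (L4), and so $[k]\neg F^j_{w,v}$ by (F2).

Collecting these finitely many facts with (L5), we see that under $[k]$ the walk is at $z$ at some moment of phase $k$. By transitivity and (J2), any such walk ends at $z$ or in $R_{\geq k}(z)$. Moreover $z\neq e$, since otherwise $x=e$. So $z$ was entered by a move in some phase $j\leq k$, and (F2) and (L3) give $[k]\neg S_z$. This proves \eqref{eq:box}.

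Let $p^*$ be the disjunction of the $S_x$ with $x\in W$ and $x\Vdash p$. We show by induction on the subformulas $\psi$ of $\varphi$ that, for $x\in W$,
\[
x\Vdash\psi\ \Rightarrow\ T\vdash S_x\to\psi^*,\qquad
x\nVdash\psi\ \Rightarrow\ T\vdash S_x\to\neg\psi^*.
\]
Only the modal case needs attention. If $x\nVdash[k]\psi$, use \eqref{eq:dia}. If $x\Vdash[k]\psi$, then every $z$ in \eqref{eq:box} forces $[k]\psi$. By the choice of the model, $z$ then forces $[j]\psi$ for all $j\geq k$. Thus $\psi$ holds throughout $R_{\geq k}(z)$, and \eqref{eq:box} gives $T\vdash S_x\to[k]\psi^*$.

Now suppose that $T\vdash\varphi^*$, and let $r\in W$ refute $\varphi$. Then $T\vdash\neg S_r$, so $T\vdash[0]\neg S_r$, and $T\vdash\neg S_e$ by \eqref{eq:dia}. On the other hand, \eqref{eq:box} for $k=m$ and an induction along $R_m$ give $T\vdash S_x\to[m]^{|W|}\bot$ for all $x\in W$. Hence $T\vdash[m]^{|W|}\bot$.
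\end{proof}

\begin{theorem}[Arithmetical completeness]\label{thm:complete}
For a regular predicate over a theory $T\supseteq\ea$, the following are equivalent.
\begin{enumerate}
\item $T$ has infinite height.
\item For all $\varphi$, we have $\glp_\Lambda\vdash\varphi$ if and only if $T\vdash\varphi^*$ for every realisation $*$.
\item There is a single realisation $*$ such that, for all $\varphi$, we have $\glp_\Lambda\vdash\varphi$ if and only if $T\vdash\varphi^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 3 implies Item 2 by Proposition~\ref{prop:sound}. Item 2 implies Item 1 because $\glp_\Lambda\nvdash[\alpha]^N\bot$. Indeed, a derivation of this formula would use finitely many levels, and would give $\glp_\omega\vdash[n]^N\bot$ for some $n$. This contradicts the soundness of the truth interpretation over $\pa$.

Assume Item 1. We obtain Item 3 from Proposition~\ref{prop:solovay} by the diagonal argument of the uniform Solovay theorem (see \cite{Boolos}). Let $\mathcal M$ range over codes of a formula together with levels and a countermodel as in Lemma~\ref{lem:J}. The realisation given by Proposition~\ref{prop:solovay} sends each variable $p$, up to provable equivalence, to a Boolean combination $b_{\mathcal M,p}$ of numerical instances of the one formula $F$. This combination is computable from $\mathcal M$ and $p$. Let $\mathrm{Val}(b)$ say that some truth assignment to the instances in $b$ agrees with $F$ and satisfies $b$. Then $T\vdash\mathrm{Val}(b)\leftrightarrow b$ for every such combination $b$.

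By the fixpoint lemma, define $p^*$, uniformly in $p$, to say the following. There is a least pair $(\mathcal M,d)$ such that $d$ is a $T$-proof of $\varphi^*$, where $\varphi$ is the formula of $\mathcal M$; and for this pair $\mathrm{Val}(b_{\mathcal M,p})$ holds.

If $T\vdash\varphi^*$ for some non-theorem $\varphi$, then there really is a least such pair, and $T$ verifies that it is least. So $T\vdash p^*\leftrightarrow b_{\mathcal M,p}$ for all $p$. By soundness, $T$ then proves the formula of $\mathcal M$ under the realisation of Proposition~\ref{prop:solovay}. This contradicts Item 1.
\end{proof}

\begin{corollary}\label{cor:main}
Let $T\supseteq\ea$. In each of the following cases $\glp_\Lambda$ is sound, and it is complete if and only if $T$ has infinite height.
\begin{enumerate}
\item The predicate is a M\"unchhausen predicate.
\item The predicate is a one-M\"unchhausen predicate, and $T$ proves $\forall\alpha\,\Conj(\alpha)$ or, equivalently, transfinite induction for $\Conj$.
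\item The predicate is a one-M\"unchhausen predicate, and $\Lambda\leq\omega$.
\item $\Lambda=\omega$ and the modalities have the truth interpretation.
\end{enumerate}
In particular, $\glp_\omega$ is sound and complete for the truth interpretation over $\ea$ and over each $\mathrm{I}\Sigma_n$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:complete} with Proposition~\ref{prop:regular} and Theorem~\ref{thm:sound}. In the last two cases, apply them to each finite initial segment of $\Lambda$.
\end{proof}

The theories covered by this corollary can be very weak. Let $B$ be a theory whose language has a binary relation symbol $P$, and read $[\alpha]\varphi$ as $P(\alpha,\varphi)$. The fixpoint lemma gives a sentence $\xi$ that is $\ea$-provably equivalent to either of the two recursions, formulated with $\Box_{B+\xi}$. We call $B+\xi$ the result of \emph{adding the recursion} to $B$. If $\Lambda$ is a well-order, the recursion has a solution on $\mathbb N$, by transfinite recursion.

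\begin{corollary}
For every elementary well-order $\Lambda$, the logic $\glp_\Lambda$ is sound and complete for a M\"unchhausen predicate over a theory that is $\Pi_1$-conservative over $\ea$.
\end{corollary}

\begin{proof}
Let $T$ result from adding the M\"unchhausen recursion to $\ea$. Then $T$ is sound, so Corollary~\ref{cor:main} applies. In $\ea+\Box_\ea\bot$ the universal relation solves the recursion; compare the introspective closure in \cite{FJ}. So if $T$ proves a $\Pi_1$ sentence $\pi$, then $\ea+\neg\pi$ proves $\neg\Box_\ea\bot$. By $\Sigma_1$ completeness it then proves its own consistency. Hence $\ea\vdash\pi$.
\end{proof}

\section{On the need for induction with a single oracle}\label{sec:fail}

We now show that the recursion \eqref{eq:rec} does not imply soundness. The idea is to take two well-behaved solutions of \eqref{eq:rec} and to alternate between their union and their intersection. The result is again a solution, and it is not closed under conjunction.

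In this section $T$ is obtained by adding \eqref{eq:rec} to a theory $B$. The order $\Lambda$ has the form $\omega\cdot\Lambda'+1$, with largest element $\lambda$. A level is \emph{even} or \emph{odd} according to its finite part, so $\lambda$ is even. Let (H) be the statement that $\la\lambda\ra\top$ and that, for all $\beta\prec\lambda$ and all $\psi,\chi$,
\[
\Conj(\beta),\qquad\neg[\beta]\la\beta\ra\top,\qquad
\Box\big(\la\beta\ra(\psi\vee\chi)\to\la\beta\ra\psi\vee\la\beta\ra\chi\big).
\]
If $T$ proves all instances of the axioms of $\glp_\Lambda$ with levels $\prec\lambda$, then (H) holds in every model of $T$ with standard numbers. This uses L\"ob's axiom and the fact that $[\alpha]\bot$ is false in such a model.

\begin{lemma}\label{lem:mix}
Let $(M,P^1)$ and $(M,P^2)$ be models of $T+\mathrm{(H)}$. Suppose that an oracle $o$ of level $\prec\lambda$ is true under $P^1$ and false under $P^2$. Then there is a relation $P$ such that $(M,P)$ satisfies \eqref{eq:rec} and $[\lambda]o\wedge[\lambda]\neg o\wedge\neg[\lambda]\bot$.
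\end{lemma}

\begin{proof}
Put $U^i_\alpha=\{\varphi:P^i(\alpha,\varphi)\}$. Define $P(\alpha,\varphi)$ to mean $\varphi\in U_\alpha$, where
\[
U_\alpha=\begin{cases}
U^1_\alpha\cup U^2_\alpha&\text{if $\alpha$ is even},\\
(U^1_\alpha\cap U^2_\alpha)\cup U_{\alpha-1}&\text{if $\alpha$ is odd}.
\end{cases}
\]
By Lemma~\ref{lem:free} we have $o\in U^1_\lambda$ and $\neg o\in U^2_\lambda$. By (H), $\bot$ lies in neither set. It remains to verify \eqref{eq:rec}.

Let $V_\alpha$ be the set of sentences that follow in $T$, in the sense of $M$, from a $P$-true oracle of level $\prec\alpha$. We must show $V_\alpha=U_\alpha$. Note that every $P$-true oracle is true under $P^1$ or under $P^2$. An oracle of even level is $P$-true just in case it is true under both.

\emph{Let $\alpha$ be even.} The first remark gives $V_\alpha\subseteq U_\alpha$. Conversely let, say, $\varphi\in U^1_\alpha$. Unless $\Box\varphi$, it follows from a $P^1$-true oracle $\la\beta\ra\psi$ with $\beta\prec\alpha$. We may take $\beta$ odd. For if $\beta$ is even, then $\beta+1\prec\alpha$, and the oracle $\la\beta+1\ra\la\beta\ra\psi$ is $P^1$-true by (H) and provably implies $\la\beta\ra\psi$.

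Put $\theta=\psi\vee[\beta-1]\bot$. Then $\neg\theta\notin U^1_\beta$, and so also $\neg\theta\notin U^1_{\beta-1}$. Further $\neg\theta\notin U^2_{\beta-1}$, since otherwise $[\beta-1]\la\beta-1\ra\top$ would hold under $P^2$. Thus $\neg\theta\notin U_\beta$, which says that $\la\beta\ra\theta$ is $P$-true.

Now $T$ proves $[\beta]\la\beta-1\ra\top$: use (L4) if $\la\beta-1\ra\top$, and (L3) if not. So $T$ refutes $\la\beta\ra[\beta-1]\bot$, and (H) gives $\Box(\la\beta\ra\theta\to\la\beta\ra\psi)$. Hence $\varphi\in V_\alpha$.

\emph{Let $\alpha$ be odd.} The set $V_\alpha$ consists of $V_{\alpha-1}$ and the consequences of $P$-true oracles of level $\alpha-1$. The former equals $U_{\alpha-1}$ by the even case, and the latter lie in $U^1_\alpha\cap U^2_\alpha$. So $U_{\alpha-1}\subseteq V_\alpha\subseteq U_\alpha$.

Finally let $\varphi\in U_\alpha\setminus U_{\alpha-1}$. For $i=1,2$, the sentence $\varphi$ follows from a $P^i$-true oracle $\la\alpha-1\ra\psi_i$ of level exactly $\alpha-1$. The oracle $\la\alpha-1\ra(\psi_1\vee\psi_2)$ is true under both relations, and by (H) it provably implies $\varphi$. Hence $\varphi\in V_\alpha$.
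\end{proof}

To find two different solutions we use that a solution is hard to define. The link with Turing jumps is the theme of \cite{Jumps}, and we need only an easy form of it.

\begin{lemma}\label{lem:jump}
In a model of $T+\mathrm{(H)}$ with standard numbers, let $X_\alpha$ be the set of true oracles of level $\alpha$. If $\beta\prec\alpha\prec\lambda$, then every set that is c.e.\ in $X_\beta$ is, uniformly, many-one reducible to the set of false oracles of level $\alpha$.
\end{lemma}

\begin{proof}
Let $\sigma_x$ be the sentence saying that some finite piece of information about $X_\beta$, correct according to $\Tr$, enumerates $x$ into the given set. If $\sigma_x$ is true, it follows in $T$ from finitely many true oracles and negations of false oracles, all of level $\beta$. Then $[\alpha]\sigma_x$ holds by (L2)--(L4) and $\Conj(\alpha)$. Conversely $[\alpha]\sigma_x$ implies $\sigma_x$. So $x$ belongs to the set if and only if $\la\alpha\ra\neg\sigma_x$ is false.
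\end{proof}

The first counterexample shows that the bound $\omega$ in Corollary~\ref{cor:main} is sharp.

\begin{theorem}\label{thm:omega}
Let $\Lambda=\omega+1$, and let $T$ result from adding \eqref{eq:rec} to $\pa$, with induction for the arithmetical language only. Then $T$ is sound, and there is a sentence $\varphi$ with
\[
T\nvdash[\omega]\varphi\wedge[\omega]\neg\varphi\to[\omega]\bot.
\]
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the expansion of $\mathbb N$ by the solution of \eqref{eq:rec}. Theorem~\ref{thm:sound} applies to the finite levels, so $\mathcal N$ is a model of $S:=T+\mathrm{(H)}$. By Lemma~\ref{lem:jump} and Post's theorem, there is a computable function $g$ which maps each arithmetical sentence $\chi$ to an oracle of finite level with $\mathcal N\models g(\chi)\leftrightarrow\neg\chi$.

By the fixpoint lemma, take $\varphi$ provably equivalent to $\exists x\,(\sigma(x)\wedge\Tr(x))$. Here $\sigma(x)$ is a $\Sigma_1$ formula, provably satisfied by at most one $x$, that says the following. There is a least $S$-proof of a sentence $\varphi\leftrightarrow\chi$ with $\chi$ arithmetical, and for this $\chi$ the number $x=g(\chi)$ is an oracle of finite level.

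No such $S$-proof exists. For the least one would give $\mathcal N\models\varphi\leftrightarrow\chi$ as well as $\mathcal N\models\varphi\leftrightarrow\neg\chi$. By Craig's interpolation theorem it follows that
\[
S(P^1)+S(P^2)+\varphi(P^1)+\neg\varphi(P^2)
\]
is consistent, where $P^1$ and $P^2$ are two copies of the symbol $P$. Let $(M,P^1,P^2)$ be a model. In $M$ the formula $\sigma$ defines an oracle $o$ of level $\prec\omega$ that is true under $P^1$ and false under $P^2$. By $\Sigma_1$ completeness, $M\models\Box(\varphi\leftrightarrow o)$. Lemma~\ref{lem:mix} now gives a model $(M,P)$ of $T$ that satisfies $[\omega]\varphi\wedge[\omega]\neg\varphi\wedge\neg[\omega]\bot$.
\end{proof}

The second counterexample shows that no amount of induction or comprehension, if fixed in advance of $\Lambda$, restores soundness. The argument uses pseudo-hierarchies in the style of Harrison \cite{Harrison}. It also uses a theorem of Enderton and Putnam \cite{EP}: if $\eta$ is a recursive limit ordinal and $X$ computes $0^{(\zeta)}$ for all $\zeta<\eta$, then $X''$ computes $0^{(\eta)}$. By induction on $\eta$, this implies that if $X_{i+1}'\leq_TX_i$ for all $i<\omega$, then each $X_i$ computes every hyperarithmetical set.

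\begin{theorem}\label{thm:any}
Let $B$ be a theory in the language of second order arithmetic with $P$ which holds in the full standard model under every interpretation of $P$. For example, $B$ may have induction and comprehension for all formulas of this language. Then there is an elementary well-order $\Lambda$ such that adding \eqref{eq:rec} to $B$ gives a sound theory for which $\glp_\Lambda$ is not sound.
\end{theorem}

\begin{proof}
Given an index $e$ of an elementary tree, let $\Lambda'_e$ be its Kleene--Brouwer order with a least element added. Let $\Lambda_e=\omega\cdot\Lambda'_e+1$, and let $T_e$ be the corresponding theory. Consider the set $I$ of those $e$ such that $\glp_{\Lambda_e}$ is sound for $T_e$ and the recursion for $T_e$ has a solution on $\mathbb N$. Solutions are understood as sets of pairs of a level and a sentence. The set $I$ is $\Sigma^1_1$.

Suppose that the theorem fails. Then $I$ contains all indices of well-founded trees. These form a $\Pi^1_1$-complete set, so $I$ also contains an $e$ for which $\Lambda_e$ is ill-founded. Fix such an $e$. Every solution on $\mathbb N$ expands the full standard model to a model of $T_e$, and hence of (H).

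Two different solutions would disagree on an oracle of level $\prec\lambda$. Lemma~\ref{lem:mix} would then give a solution, and so a model of $T_e$, that violates an instance of $\glp_{\Lambda_e}$. Thus the solution is unique. Being the only set that satisfies an arithmetical condition, it is hyperarithmetical.

Take a descending sequence $\lambda\succ\alpha_0\succ\alpha_1\succ\cdots$. By Lemma~\ref{lem:jump} we have $X_{\alpha_{i+1}}'\leq_TX_{\alpha_i}$ for all $i$. So the hyperarithmetical set $X_{\alpha_0}$ computes every hyperarithmetical set, including its own jump. This is a contradiction.
\end{proof}

The theories of Theorems~\ref{thm:omega} and~\ref{thm:any} are sound, so they have infinite height. Thus the extra hypothesis in Item 2 of Corollary~\ref{cor:main} cannot be dropped, whereas Item 1 needs none. We have not determined which modal logics arise from one-M\"unchhausen predicates over theories that do not prove $\forall\alpha\,\Conj(\alpha)$.

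\end{document}
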